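# One Hidden Operation Suffices: Single-Model Completeness for Effect Handlers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kura proved that his equational theory of deep effect handlers is complete for the class of all its categorical models. We prove that it is complete for a single model on Set, whose monads are the usual free monads with one extra binary operation. More precisely, a signature of extra operations supports a complete model exactly when it contains an operation with at least two arguments. The theorem covers sums, higher-order operations and, in Kura's calculus with equational axioms, finitary effect theories. It implies that provable equality is decidable, provided the effect theories are. In contrast, the theory of the ordinary free monad model is not recursively enumerable. We also prove that the CPS translation into System F reflects equality when operation names are retained in the target types, and fails to do so when they are erased.

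## 1. Introduction

### Previous results

Kura [10] studies three fine-grain call-by-value calculi of deep handlers: the basic calculus $\lambda_{\rm eff}$, its extension $\lambda^+_{\rm eff}$ with sums, and a calculus with effect theories in the style of Lukšič and Pretnar [11], which we write $\lambda^{\mathcal E}_{\rm eff}$. For each, he proves that an equation is derivable if and only if it holds in **all** categorical models. Completeness is witnessed by the term model. He also shows that free monads, following Plotkin and Pretnar [14], and a CPS translation adapted from [8] give models. He does not determine whether either is complete. To our knowledge, these are the strongest completeness results for these theories.

Stronger theorems are known for other calculi. Friedman [6] proved that a single set-theoretic model is complete for the simply typed λ-calculus, and Dougherty and Subrahmanyam [5] extended this to sums. Scherer [16] proved decidability with sums and the empty type. CPS translations are equationally complete for call-by-value [15] and for shift and reset [9]. For handlers, Sieczkowski, Pyzik and Biernacki [17] established confluence, standardisation and normalisation by evaluation for a fine-grained reduction theory.

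### New results

An effect theory is *finitary* if no base type occurs in its axioms or in the types of the operations that they mention. The axioms of such a theory $\theta$ present an ordinary algebraic theory $|\theta|$. Nondeterminism and finite state are examples.

Throughout, $\mathcal C$ is one of the following calculi, with a countable and possibly empty set of base types:

- $\lambda_{\rm eff}$;
- $\lambda^+_{\rm eff}$;
- $\lambda^{\mathcal E}_{\rm eff}[\mathfrak T]$, the fragment of $\lambda^{\mathcal E}_{\rm eff}$ using only theories in $\mathfrak T$. Here $\mathfrak T$ is any countable set of finitary theories containing the empty theory, for example all the finitely axiomatised ones.

We write $\equiv$ for provable equality in $\mathcal C$.

Let $\Omega$ be a set of operation symbols, each with a set as its arity. An *$\Omega$-model* is a model on Set, in Kura's sense, whose monads are the usual free-algebra monads with $\Omega$ freely adjoined (§2.2). The operations of $\Omega$ are hidden: programs cannot name them.

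**Theorem A (main theorem).** *The following are equivalent.*

1. *$\Omega$ contains an operation with at least two arguments.*
2. *There is one $\Omega$-model in which, for all values, computations or handlers $e,e'$ of $\mathcal C$ with the same context and type,*
$$e\equiv e'\iff[\![e]\!]=[\![e']\!].$$

**Theorem B (decidability).** *Provable equality in $\lambda_{\rm eff}$ and $\lambda^+_{\rm eff}$ is decidable. If $\mathfrak T$ is a finite set of finitely axiomatised finitary theories, then equality in $\lambda^{\mathcal E}_{\rm eff}[\mathfrak T]$ is decidable if and only if each $|\theta|$, $\theta\in\mathfrak T$, has a decidable equational theory. In that case typing, including the judgement that a handler respects its axioms, is also decidable.*

**Theorem C (limits).**

1. *The set of $\lambda_{\rm eff}$-equations valid in the free monad model on Set is $\Pi^0_1$-hard. Hence that model has no recursively enumerable sound and complete axiomatisation.*
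2. *Every $\lambda_{\rm eff}$-model on the category of finite sets identifies all computations of the same context and type.*
3. *No model on Set is complete for all of $\lambda^{\mathcal E}_{\rm eff}$ with a base type. Hence "finitary" cannot be deleted from Theorem A.*

**Theorem D (CPS completeness).** *Let $(-)^*$ be Kura's CPS translation of $\lambda_{\rm eff}$ into System F, with indexed products encoded so as to retain their index sets (§7). Then*
$$e\equiv e'\iff e^*=_{\beta\eta}e'^*.$$
*If the encoding erases operation names, the implication from right to left fails.*

### Methods

We use two earlier results without proof: Kura's soundness theorems [10, §§4–6], and uniqueness of long normal forms in System F [4]. Section 3 uses Tait's method [18], with normal forms in the style of [1, 2, 17] and the abstraction of alien subterms familiar from combining equational theories [13]. The maps $u$ and $q$ of §4 are modelled on reflection and quotation [3].

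The new ingredient is the interpretation of handlers. An unknown computation is represented by a finite tree built from the hidden operation, whose shape carries a code. The model laws force handling to be a fold, but they do not constrain the algebra used for the hidden operation. We choose this algebra so that the fold reads the code and emits a new code recording the handler and the continuation.

## 2. Calculi and models

### 2.1 Syntax

The types are
$$A,B::=b\mid\textstyle\prod_{i=1}^nA_i\mid A+B\mid A\to C,\qquad C::=A\,!\,\theta,\qquad\theta=(\Sigma,\mathcal E).$$
Here $1$ is the empty product and $\Sigma$ is a finite set of operations $\mathsf{op}:A_{\mathsf{op}}\rightharpoonup B_{\mathsf{op}}$.

In $\lambda^+_{\rm eff}$ the types in $\Sigma$ are arbitrary and $\mathcal E=\emptyset$. The calculus $\lambda_{\rm eff}$ is the same without sums. In $\lambda^{\mathcal E}_{\rm eff}$ the types in $\Sigma$ are ground, that is, contain no arrows. There $\mathcal E$ consists of axioms $\hat\Delta\vdash\hat M\sim\hat N:\hat A$ over ground types, whose sides are built from $\mathsf{return}$, $\mathsf{case}$ and $\mathsf{let}\ x=\mathsf{op}(V)\ \mathsf{in}\ (-)$.

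Values are variables, abstractions, tuples, projections and injections. Computations are
$$V\,W,\quad\mathsf{return}\,V,\quad\mathsf{op}(V),\quad\mathsf{let}\ x=M\ \mathsf{in}\ N,\quad\mathsf{handle}\ M\ \mathsf{with}\ H\ \mathsf{to}\ x.N,$$
and case analyses of values. The two parts of a $\mathsf{let}$ have the same theory $\theta$.

We adopt three conventions.

- Terms carry the types of their subterms.
- Sums are binary. Larger sums can be treated identically, but empty and unary sums are excluded.
- Base types have no primitive function symbols.

By the βη-laws, a handler $\{\mathsf{op}(x,k)\mapsto M_{\mathsf{op}}\}$ for $\theta$ with result type $C$ is the same, up to $\equiv$, as a value of type
$$\mathcal H(\theta,C)=\textstyle\prod_{\mathsf{op}\in\Sigma}\big(A_{\mathsf{op}}\times(B_{\mathsf{op}}\to C)\to C\big).$$
The value $H$ stands for the clauses $\mathsf{op}(x,k)\mapsto(\pi_{\mathsf{op}}H)\langle x,k\rangle$. We therefore treat handlers as values.

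The term $\mathsf{handle}\ M\ \mathsf{with}\ H\ \mathsf{to}\ x.N$ has type $C$ when $M:A!\theta$, $H:\mathcal H(\theta,C)$, $x:A\vdash N:C$, and $H$ *respects* $\mathcal E$. This means that the two sides of each axiom become provably equal when $\mathsf{return}$ is replaced by a fresh variable $k:\hat A\to C$ and the operations are replaced by the components of $H$. The condition is preserved by weakening, substitution and $\equiv$.

The congruence $\equiv$ is generated by the β- and η-laws for functions, products and sums, the three monad laws, the substitution instances of the axioms $\mathcal E$, and
$$\begin{aligned}
\mathsf{handle}\ (\mathsf{return}\,V)\ \mathsf{with}\ H\ \mathsf{to}\ x.N&\equiv N[V/x],\\
\mathsf{handle}\ \mathsf{op}(V)\ \mathsf{with}\ H\ \mathsf{to}\ x.N&\equiv(\pi_{\mathsf{op}}H)\langle V,\lambda x.N\rangle,\\
\mathsf{handle}\ (\mathsf{let}\ y=M\ \mathsf{in}\ M')\ \mathsf{with}\ H\ \mathsf{to}\ x.N&\equiv\mathsf{handle}\ M\ \mathsf{with}\ H\ \mathsf{to}\ y.(\mathsf{handle}\ M'\ \mathsf{with}\ H\ \mathsf{to}\ x.N).
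\end{aligned}$$

### 2.2 Models on Set

A *$\theta$-algebra* is a set $K$ with maps $[\![A_{\mathsf{op}}]\!]\times K^{[\![B_{\mathsf{op}}]\!]}\to K$ that satisfy $\mathcal E$.

On Set, a model in Kura's sense provides sets $[\![b]\!]$, monads $T_\theta$, and maps $[\![\mathsf{op}]\!]:[\![A_{\mathsf{op}}]\!]\to T_\theta[\![B_{\mathsf{op}}]\!]$. In addition, for every triple $(\theta,\theta',X)$ and every $\theta$-algebra structure $h$ on $K=T_{\theta'}X$, it provides a map $\mathbf{handle}(h,-):T_\theta K\to K$. Kura's three laws say that this map is an Eilenberg–Moore algebra and that
$$\mathbf{handle}\big(h,(T_\theta k)([\![\mathsf{op}]\!]d)\big)=h_{\mathsf{op}}(d,k).$$
For $\lambda_{\rm eff}$ and $\lambda^+_{\rm eff}$, the indices $\theta,\theta'$ range over *semantic* signatures, whose argument and result types are arbitrary sets.

One sets $[\![A!\theta]\!]=T_\theta[\![A]\!]$. If $H$ denotes $h$ and $x.N$ denotes the function $k$, then $\mathsf{handle}\ M\ \mathsf{with}\ H\ \mathsf{to}\ x.N$ denotes $\mathbf{handle}(h,(T_\theta k)[\![M]\!])$.

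**Soundness** [10]. *In every model, all well-typed terms have denotations, substitution is interpreted by composition, and provably equal terms have equal denotations.*

A *$(\theta+\Omega)$-algebra* is a $\theta$-algebra together with an arbitrary interpretation of $\Omega$. An *$\Omega$-model* is a model in which $T_\theta X$ is the free $(\theta+\Omega)$-algebra on $X$ and $[\![\mathsf{op}]\!]d=\mathsf{op}(d,\eta)$.

To construct an $\Omega$-model, it suffices to choose an interpretation of $\Omega$ on $K=T_{\theta'}X$ for each $(\theta,\theta',X)$ and each $h$. Together with $h$, this gives a $(\theta+\Omega)$-algebra $K_h$. Let $\mathbf{handle}(h,-):T_\theta K\to K_h$ be the homomorphism extending the identity. It is an Eilenberg–Moore algebra, and it sends $\mathsf{op}(d,\eta\circ k)$ to $h_{\mathsf{op}}(d,k)$. So all three laws hold, and

> (∗) handling with $h$ and continuation $k:[\![A]\!]\to K$ is the homomorphism $T_\theta[\![A]\!]\to K_h$ extending $k$.

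For $\Omega=\emptyset$ there is nothing to choose, and we obtain the usual *free model*.

## 3. Normal forms

### 3.1 Patterns

Base types and function types are *atomic*. A context is atomic if all its types are. *Patterns* are defined as follows:

- a pattern of atomic type is a variable;
- a pattern of product type is a tuple of patterns with disjoint variables;
- a pattern of sum type is $\iota_ip$ for a pattern $p$.

Up to renaming, the patterns of $A$ form a finite nonempty set $\mathrm{Pat}(A)$. Let $\Delta_p$ be the atomic context of variables of $p$.

**Lemma 1.** *Given $\Gamma,\Delta_p\vdash M_p:C$ for each $p\in\mathrm{Pat}(A)$, there is $\Gamma,x:A\vdash M:C$, unique up to $\equiv$, with $M[p/x]\equiv M_p$ for all $p$.*

*Proof.* We show by induction on $A$, for all $\Gamma$, that $M\mapsto(M[p/x])_p$ is a bijection on $\equiv$-classes. For atomic $A$ it is a renaming. For a product, $M\mapsto M[\langle x_1,\dots,x_n\rangle/x]$ is a bijection, whose inverse substitutes $\pi_ix$ for $x_i$. For a sum, $M\mapsto(M[\iota_1y/x],M[\iota_2z/x])$ is a bijection, whose inverse is case analysis. In both cases, apply the induction hypothesis to each new variable. ∎

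We write the abstraction $x.M$ as $\kappa=(p.M_p)_p$. We write $\lambda\kappa$ for $\lambda x.M$, and $\mathsf{let}\ N\ \mathsf{in}\ \kappa$ for $\mathsf{let}\ x=N\ \mathsf{in}\ M$.

### 3.2 The algebraic theory of a finitary effect theory

Let $\theta=(\Sigma,\mathcal E)$ be finitary, and let $\Sigma_0$ be the set of operations occurring in $\mathcal E$. In particular, $\Sigma_0=\emptyset$ if $\mathcal E=\emptyset$. All types in $\Sigma_0$ and $\mathcal E$ are built from products and sums alone. The patterns of such a type are closed, and we identify them with the elements of its denotation.

The theory $|\theta|$ has a symbol $\mathsf{op}_v$ of arity $\mathrm{Pat}(B_{\mathsf{op}})$ for each $\mathsf{op}\in\Sigma_0$ and $v\in\mathrm{Pat}(A_{\mathsf{op}})$. Its equations come from the axioms $\hat\Delta\vdash\hat M\sim\hat N:\hat A$. Substitute patterns for $\hat\Delta$ in all possible ways, and read each side as a term in the variables $\mathrm{Pat}(\hat A)$:

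- closed values and case analyses are evaluated;
- $\mathsf{return}\,p$ is read as the variable $p$;
- $\mathsf{let}\ x=\mathsf{op}(v)\ \mathsf{in}\ \hat P$ is read as $\mathsf{op}_v$ applied to the readings of the terms $\hat P[p/x]$.

Thus a $\theta$-algebra is exactly an $|\theta|$-algebra with arbitrary interpretations of $\Sigma\setminus\Sigma_0$.

**Lemma 2.** *The $\equiv$-classes of computations $\Gamma\vdash M:A!\theta$ form an $|\theta|$-algebra under*
$$\mathsf{op}_v((M_p)_p)=\mathsf{let}\ \mathsf{op}(v)\ \mathsf{in}\ (p.M_p)_p.$$

*Proof.* Let $\hat M$ be a closed instance of a side of an axiom. Its reading, evaluated at a family $(N_p)_p$, is provably equal to $\mathsf{let}\ \hat M\ \mathsf{in}\ (p.N_p)_p$. This follows by induction on the nesting depth of $\mathsf{let}$ and $\mathsf{case}$ in $\hat M$, using the β-laws, the monad laws and Lemma 1. The required equations now follow from the instances of the axioms. ∎

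### 3.3 Existence of normal forms

Normal forms are the well-typed terms in atomic contexts generated by the following grammar. Here $x$ is a variable of base type and $f$ is a variable of function type.
$$\begin{array}{lrl}
\text{values}&v::=&x\mid\langle v_1,\dots,v_n\rangle\mid\iota_iv\mid\lambda\kappa\\
\text{abstractions}&\kappa::=&(p.m_p)_p\\
\text{neutral forms}&r::=&f\,v\mid\mathsf{handle}\ r\ \mathsf{with}\ v\ \mathsf{to}\ \kappa\\
\text{principal forms}&a::=&\mathsf{return}\,v\mid\mathsf{let}\ r\ \mathsf{in}\ \kappa\mid\mathsf{let}\ \mathsf{op}(v)\ \mathsf{in}\ \kappa\quad(\mathsf{op}\notin\Sigma_0)\\
\text{computations}&m::=&a\mid\mathsf{let}\ \mathsf{op}(v)\ \mathsf{in}\ \kappa\quad(\mathsf{op}\in\Sigma_0)
\end{array}$$
The *height* of a normal form is that of its parse tree, in which the production $m::=a$ counts as a node.

**Proposition 3.** *Every value or computation in an atomic context is provably equal to a normal form.*

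*Proof.* Let $\Gamma,\Gamma'$ range over atomic contexts. We define sets $R_A(\Gamma)$ and $R_C(\Gamma)$ of *reducible* terms by recursion on types. The types in a signature count as subexpressions of the computation type.

- $V\in R_b(\Gamma)$ if $V$ is provably equal to a variable.
- $V\in R_{\prod A_i}(\Gamma)$ if $\pi_iV\in R_{A_i}(\Gamma)$ for all $i$.
- $V\in R_{A_1+A_2}(\Gamma)$ if $V\equiv\iota_iW$ for some $i$ and $W\in R_{A_i}(\Gamma)$.
- $V\in R_{A\to C}(\Gamma)$ if $VW\in R_C(\Gamma')$ for all $\Gamma'\supseteq\Gamma$ and $W\in R_A(\Gamma')$.

Call an abstraction $x.N$ *good* at $\Gamma$ if $N[W/x]$ is reducible at $\Gamma'$ whenever $\Gamma'\supseteq\Gamma$ and $W$ is reducible at $\Gamma'$. For $C=A!\theta$, let $R_C$ be the least family such that $M\in R_C(\Gamma)$ in each of these cases:

- **(a)** $M\equiv\mathsf{return}\,V$, with $V\in R_A(\Gamma)$;
- **(b)** $M\equiv\mathsf{let}\ y=\mathsf{op}(V)\ \mathsf{in}\ M'$, with $V\in R_{A_{\mathsf{op}}}(\Gamma)$ and $y.M'$ good at $\Gamma$;
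- **(c)** $M\equiv\mathsf{let}\ y=r\ \mathsf{in}\ M'$, with $r:B!\theta$ neutral and $M'[p/y]\in R_C(\Gamma,\Delta_p)$ for all $p\in\mathrm{Pat}(B)$.

The type $B$ in (c) is arbitrary, but (c) does not refer to $R_B$, so the recursion is well founded. All these families are closed under $\equiv$, weakening and bijective renaming.

*Step 1. Patterns and neutral forms are reducible, and reducible terms have normal forms.*

We use induction on types. Base types, products and sums are immediate.

Consider $A\to C$. If $f$ is a variable and $W$ is reducible, then $fW\equiv fv$ for a normal $v$. This term is neutral, hence reducible, so $f$ is reducible. If $V$ is reducible, then each $Vp$ is reducible and has a normal form $m_p$. By η and Lemma 1, $V\equiv\lambda(p.m_p)_p$.

Consider $A!\theta$. A neutral form satisfies $r\equiv\mathsf{let}\ y=r\ \mathsf{in}\ \mathsf{return}\,y$, so it is reducible by (c), (a) and reducibility of the patterns of $A$. Reducible computations have normal forms by an inner induction on (a)–(c). In (a) and (b), normalise $V$ by the outer hypothesis. In (b) and (c), normalise each $M'[p/y]$ by the inner hypothesis and apply Lemma 1. In (b) this uses reducibility of the patterns of $B_{\mathsf{op}}$.

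*Step 2. If $M$ is reducible and $x.N$ is good, then $\mathsf{let}\ x=M\ \mathsf{in}\ N$ is reducible.*

We use induction on the derivation that $M$ is reducible. In case (a), the term is provably equal to $N[V/x]$. In cases (b) and (c), reassociate the two lets, apply the induction hypothesis to the instances of $M'$, and use the same clause again.

*Step 3. If $M$ and $H$ are reducible, $H$ respects $\mathcal E$, and $x.N$ is good, then $\mathsf{handle}\ M\ \mathsf{with}\ H\ \mathsf{to}\ x.N$ is reducible.*

We use the same induction. Case (a) again gives $N[V/x]$. In the other cases, put $P=\mathsf{handle}\ M'\ \mathsf{with}\ H\ \mathsf{to}\ x.N$.

In case (b), the term is provably equal to $(\pi_{\mathsf{op}}H)\langle V,\lambda y.P\rangle$. The induction hypothesis makes $\lambda y.P$ reducible, so reducibility of $H$ gives the claim.

In case (c), the term is provably equal to $\mathsf{handle}\ r\ \mathsf{with}\ H\ \mathsf{to}\ y.P$. Each $P[p/y]$ is reducible by the induction hypothesis. By Step 1, these terms and $H$ have normal forms. The whole term is therefore provably equal to a neutral form, which is reducible by Step 1.

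*Step 4. Substituting reducible values for the free variables of any well-typed term gives a reducible term.*

We use induction on the term. Steps 2 and 3 cover $\mathsf{let}$ and $\mathsf{handle}$. For operations, use $\mathsf{op}(V)\equiv\mathsf{let}\ y=\mathsf{op}(V)\ \mathsf{in}\ \mathsf{return}\,y$ and (b). For case analysis, the scrutinee is provably an injection of a reducible value, so β selects a branch to which the induction hypothesis applies. The remaining cases follow directly from the definitions and the β-laws.

In an atomic context, the identity substitution is reducible by Step 1. Steps 4 and 1 now prove the proposition. ∎

### 3.4 Comparing normal forms

We define a relation $\approx$ on normal forms of the same syntactic class, context and type, by recursion on their maximum height.

For values, abstractions, neutral forms and principal forms, $\approx$ is structural. The two forms must use the same production, with the same variable, injection, operation and type annotations. Their corresponding components must be related by $\approx$, after giving bound patterns the same variables.

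Two normal computations can be written uniquely as
$$m=\tau(a_1,\dots,a_k),\qquad m'=\tau'(a_{k+1},\dots,a_n),$$
where the $a_i$ are principal and $\tau,\tau'$ are $|\theta|$-terms whose leaves are, in order, distinct variables $y_1,\dots,y_n$. Put $m\approx m'$ if $|\theta|$ proves $\tau=\tau'$ after $y_i$ and $y_j$ have been identified whenever the principal forms satisfy $a_i\approx a_j$.

By induction, using congruence and Lemma 2,
$$n\approx n'\quad\text{implies}\quad n\equiv n'.\tag{1}$$
In the calculi without axioms, $\approx$ is simply α-equivalence.

## 4. The complete model

Assume that some $\omega\in\Omega$ has at least two arguments, and write $x\star y=\omega(x,y,y,\dots)$. Every binary operation on a nonempty set is the operation $\star$ of some interpretation of $\Omega$.

### 4.1 Universal terms

The next lemma is classical in universal algebra; see McNulty [12] and Goldstern [7]. We include a proof because we need the terms to be independent of both the set and the functions.

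**Lemma 4.** *Let $J$ be countable, with an integer $n_j\ge1$ for each $j\in J$. There are $\star$-terms $w_j(x_1,\dots,x_{n_j})$ with the following property. For every infinite set $K$ and all functions $g_j:K^{n_j}\to K$, some binary operation on $K$ makes every $w_j$ compute $g_j$.*

*Proof.* Assume $J\subseteq\mathbb N$. Put $s(x)=x\star x$ and
$$\rho_j=s^{j+2}(x_1)\star s(x_1),\qquad w_j=\big((\cdots(\rho_j\star s(x_1))\star\cdots)\star s(x_{n_j})\big)\star\rho_j.$$

The set of finite binary trees with leaves labelled in $K$ has the cardinality of $K$. We may therefore replace $K$ by this set of trees. Write $(y,z)$ for the tree with immediate subtrees $y,z$, and call $(y,y)$ a *square*. Let $W_j(\vec z)$ be the value of $w_j$ when $\star$ is read as pairing.

Under pairing, every proper non-variable subterm of $w_j$ evaluates either to a square or to a tree whose right subtree is a square. The tree $W_j(\vec z)$ is neither. Its left subtree is larger than its right subtree, and the two halves of its right subtree have different sizes.

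Moreover, $W_j(\vec z)$ determines $j$ and $\vec z$. Its right subtree determines $z_1$ and then, by counting leaves, $j$. Its left subtree then determines the other arguments.

Define $y\star y'=g_j(\vec z)$ if $(y,y')=W_j(\vec z)$, and $y\star y'=(y,y')$ otherwise. This is well defined by the last paragraph. By induction, every proper subterm of $w_j$ has the same value under $\star$ as under pairing. At the root we obtain $g_j(\vec z)$. ∎

### 4.2 Preparations

**Types.** Interpret each base type by a copy of $\mathbb N$. Then every type denotes a nonempty set.

A model includes a choice of $n$-ary products, coproducts and Kleisli exponentials. We choose tagged copies of the usual sets, where the tag records the constructor and its arguments. For example, the Kleisli exponential is $\{(\to,X,\theta,Y)\}\times(T_\theta Y)^X$. Base types are tagged by their names. By induction, distinct value types have distinct denotations, and so do distinct signatures. We suppress the tags from now on.

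**Tests.** Partition the countably many variables of each atomic type into infinite sets called *levels*, numbered $0,1,2,\dots$. For each pattern $p$ and each $\ell$, fix a copy $p^\ell$ whose variables have level $\ell$. For $L\ge1$, let $\mathrm{Test}_L(B)$ be the finite nonempty family
$$(p^\ell)_{p\in\mathrm{Pat}(B),\ \ell<L}.$$
Apply Lemma 4 to the countable set of triples $(L,B,c)$, where $B$ is a value type of $\mathcal C$ and $c\in\mathbb N$. We obtain terms $w_{L,B,c}$ whose arguments are indexed by $\mathrm{Test}_L(B)$.

**Observations.** For each theory $\theta$ of $\mathcal C$, let $Q_\theta$ be the free $|\theta|$-algebra on generators $[0],[1],\dots$. It is countable. There are two possibilities.

- If $|\theta|$ has no model with two distinct elements, then $Q_\theta$ and every $[\![A!\theta]\!]$ are singletons.
- Otherwise the generators are distinct, so $Q_\theta$ is infinite. Every $[\![A!\theta]\!]$ is then infinite too. Indeed, extend $Q_\theta$ to a $(\theta+\Omega)$-algebra with $[n]\star[n]=[n+1]$. The homomorphism $T_\theta[\![A]\!]\to Q_\theta$ sending all generators to $[0]$ has infinite image.

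The conclusion of Lemma 4 is trivial for singletons. **We may therefore prescribe all the terms $w_{L,B,c}$ arbitrarily and simultaneously on any $Q_\theta$ or $[\![C]\!]$.**

**Codes.** Fix an injection $\ulcorner-\urcorner$ into $\mathbb N$ from the countable set of finite nested tuples of numbers, symbols, variables, types and theories of $\mathcal C$, and elements of the sets $Q_\theta$.

### 4.3 Generic elements and quotation

Fix $L\ge1$. Below, $t$ ranges over $\mathrm{Test}_L$ of the appropriate type. By recursion on types we define:

- an element $u(x)\in[\![A]\!]$ for each variable $x$ of atomic type $A$, extended to patterns by tupling and injection;
- maps $q_A:[\![A]\!]\to\mathbb N$ and $q_{A!\theta}:[\![A!\theta]\!]\to Q_\theta$;
- maps $G_C:\mathbb N\to[\![C]\!]$.

For base types, products and sums, put
$$u(x)=\ulcorner x\urcorner,\qquad q_b(n)=n,\qquad q\langle d_1,\dots,d_n\rangle=\ulcorner qd_1,\dots,qd_n\urcorner,\qquad q(\iota_id)=\ulcorner i,qd\urcorner.$$

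For a function type $A\to C$, put
$$u(f)(d)=G_C(\ulcorner\mathrm{app},f,q_Ad\urcorner),\qquad q_{A\to C}(k)=\ulcorner(q_C(k(ut)))_t\urcorner.$$

For a computation type, put
$$G_{B!\theta}(c)=w_{L,B,c}\big((\eta(ut))_t\big),$$
evaluated in the free algebra $T_\theta[\![B]\!]$.

To define $q_{A!\theta}$, extend the $|\theta|$-algebra $Q_\theta$ to a $(\theta+\Omega)$-algebra so that
$$\begin{aligned}
\mathsf{op}(d,k)&=\big[\ulcorner\mathsf{op},\,qd,\,\ulcorner(k(ut))_t\urcorner\urcorner\big]&&\text{for }\mathsf{op}\notin\Sigma_0,\\
w_j(\vec z)&=\big[\ulcorner\mathrm{let},\,j,\,\ulcorner\vec z\,\urcorner\urcorner\big]&&\text{for every index }j.
\end{aligned}\tag{2}$$
Let $q_{A!\theta}$ be the homomorphism into this algebra with $q_{A!\theta}(\eta d)=[\ulcorner\mathrm{ret},q_Ad\urcorner]$.

Each clause uses $u$, $q$ and $G$ only at proper subexpressions of the type at hand. No clause refers to $\mathbf{handle}$. We add a superscript $L$ when the dependence on $L$ matters.

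### 4.4 The interpretation of handlers

Let $\theta$ be a theory and $C=A!\theta'$ a type of $\mathcal C$. Let $h\in[\![\mathcal H(\theta,C)]\!]$ be a $\theta$-algebra structure on $K=[\![C]\!]$. Choose the interpretation of $\Omega$ in $K_h$ so that, simultaneously for all $L,B,c$,
$$w^{K_h}_{L,B,c}\big((z_t)_t\big)=G^L_C\big(\ulcorner\mathrm{hdl},\,\theta,\,B,\,c,\,q^Lh,\,\ulcorner(q^L_Cz_t)_t\urcorner\urcorner\big).\tag{3}$$
The right-hand side is a function of $(z_t)_t$ already defined in §4.3, so Lemma 4 applies.

The interpretation of types is injective, so the index $(\theta,\theta',[\![A]\!])$ of $\mathbf{handle}$ determines the syntactic $\theta$ and $C$. These choices therefore do not conflict. At all other indices, give $K_h$ the interpretation of $\Omega$ that $K$ has as a free algebra.

By §2.2, this defines one $\Omega$-model $\mathcal M$, independent of $L$. When $\mathcal C=\lambda^{\mathcal E}_{\rm eff}[\mathfrak T]$, it is a model of all of $\lambda^{\mathcal E}_{\rm eff}$.

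### 4.5 Separation

Fix $L$ again. For a normal form $n$, write $[\![n]\!]_u$ for its value in $\mathcal M$ in the environment $x\mapsto u(x)$. Abstractions denote functions.

We define an *observation* $o(n)$. For values, abstractions and computations, put $o(n)=q[\![n]\!]_u$. For neutral and principal forms, where $r$ has type $B!\theta$, put
$$\begin{aligned}
o(f\,v)&=\ulcorner\mathrm{app},f,o(v)\urcorner,\\
o(\mathsf{handle}\ r\ \mathsf{with}\ v\ \mathsf{to}\ \kappa)&=\ulcorner\mathrm{hdl},\theta,B,o(r),o(v),o(\kappa)\urcorner,\\
o(\mathsf{return}\,v)&=\ulcorner\mathrm{ret},o(v)\urcorner,\\
o(\mathsf{let}\ \mathsf{op}(v)\ \mathsf{in}\ \kappa)&=\ulcorner\mathsf{op},o(v),o(\kappa)\urcorner,\\
o(\mathsf{let}\ r\ \mathsf{in}\ \kappa)&=\ulcorner\mathrm{let},(L,B,o(r)),o(\kappa)\urcorner.
\end{aligned}$$

**Lemma 5.**

1. *If $r:C$ is neutral, then $[\![r]\!]_u=G_C(o(r))$.*
2. *If $m=\tau(a_1,\dots,a_k)$ with the $a_i$ principal, then $o(m)=\tau([o(a_1)],\dots,[o(a_k)])$.*

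*Proof.* (1) We use induction on $r$. For $fv$, this is the definition of $u(f)$.

Consider $\mathsf{handle}\ r\ \mathsf{with}\ v\ \mathsf{to}\ \kappa$, and put $h=[\![v]\!]_u$ and $k=[\![\kappa]\!]_u$. By soundness, $h$ is a $\theta$-algebra structure. By the induction hypothesis,
$$[\![r]\!]_u=w_{L,B,o(r)}\big((\eta(ut))_t\big).$$
By (∗), the handled term denotes $w^{K_h}_{L,B,o(r)}((k(ut))_t)$. Equation (3) gives the claim.

(2) Put $k=[\![\kappa]\!]_u$. Kleisli extension is a homomorphism, so by part (1) the three kinds of principal form denote
$$\eta[\![v]\!]_u,\qquad\mathsf{op}([\![v]\!]_u,k),\qquad w_{L,B,o(r)}\big((k(ut))_t\big).$$
Applying the homomorphism $q$ and using (2), we get $q[\![a]\!]_u=[o(a)]$ in each case. Finally, $[\![m]\!]_u=\tau([\![a_1]\!]_u,\dots,[\![a_k]\!]_u)$, and $q$ preserves the operations of $\tau$. ∎

**Lemma 6.** *Let $n,n'$ be normal forms of the same class, context $\Gamma$ and type, of height at most $D$. Suppose that all variables of $\Gamma$ have level less than $\ell$, and that $\ell+D\le L$. If $o(n)=o(n')$, then $n\approx n'$.*

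*Proof.* We use induction on $D$, for all $\ell$ and $\Gamma$.

*Values.* At base type, the observation is the code of the variable. At products and sums, it determines the injection, if any, and the observations of the components. At function types, $o(\lambda\kappa)=o(\kappa)$. Apply the induction hypothesis.

*Neutral and principal forms.* The code determines the production, its variable or operation, and the observations of its components. It also determines the types of the components. For $fv$ they are given by $f$, and in the other cases by the known result type together with the recorded $\mathsf{op}$, $B$ or $\theta$. Apply the induction hypothesis to the components.

*Abstractions.* Let $n=(p.m_p)_p$ and $n'=(p.m'_p)_p$. Rename each bound pattern to $p^\ell$, whose variables are fresh for $\Gamma$. Since $\ell<L$, the pattern $p^\ell$ is a test. By soundness, the entry of $o(n)$ at this test is
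$$q\big([\![n]\!]_u(u(p^\ell))\big)=q[\![m_p]\!]_u=o(m_p).$$
Hence $o(m_p)=o(m'_p)$. Apply the induction hypothesis with $\ell+1$ and $D-1$.

*Computations.* Write $n=\tau(a_1,\dots,a_k)$ and $n'=\tau'(a_{k+1},\dots)$ as in §3.4. By Lemma 5 and freeness of $Q_\theta$, the theory $|\theta|$ proves $\tau=\tau'$ after $y_i$ and $y_j$ are identified whenever $o(a_i)=o(a_j)$. By the induction hypothesis, $o(a_i)=o(a_j)$ implies $a_i\approx a_j$. Identifying further variables preserves provability, so $n\approx n'$. ∎

**Corollary 7.** *For normal computations, the relations $\approx$, $\equiv$ and equality in $\mathcal M$ coincide.*

*Proof.* The first implies the second by (1), and the second implies the third by soundness. Suppose that $m,m'$ are equal in $\mathcal M$ and have height at most $D$. Rename their free variables to level $0$, and apply Lemma 6 with $\ell=1$ and $L=D+1$. ∎

### 4.6 Proof of Theorem A

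**(1) implies (2).** Only completeness of $\mathcal M$ remains to be proved.

*Computations.* Suppose that $\Gamma\vdash M,N:C$ have equal denotations. Let $\sigma$ substitute patterns with disjoint variables for the variables of $\Gamma$. Then $M\sigma$ and $N\sigma$ have equal denotations and an atomic context. Proposition 3 and Corollary 7 give $M\sigma\equiv N\sigma$. This holds for every $\sigma$, so repeated use of Lemma 1 gives $M\equiv N$.

*Values and handlers.* Suppose that $[\![V]\!]=[\![W]\!]$. We use induction on the type. At a function type, the computation case gives $Vz\equiv Wz$ for a fresh $z$, and η applies. At a product type, use the projections and η.

At a base or sum type, contract the redexes $\pi_i\langle\dots\rangle$. Each of $V,W$ becomes either an injection or a *path* $\pi_{i_1}\cdots\pi_{i_k}x$. All types denote nonempty sets, and base and sum types denote sets with at least two elements. There are three cases.

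- Both are paths. Distinct paths of these types read independent coordinates of the environment and so have different denotations. Hence the paths are identical.
- One is a path and the other an injection. This is impossible, since a path of sum type takes values in both summands.
- Both are injections. They then have the same index and arguments with equal denotations, and the induction hypothesis applies.

**(2) implies (1).** Suppose that every operation of $\Omega$ has at most one argument. Write $\emptyset$ for the empty theory, put $B=1\to1!\emptyset$, and let $f:1\to B!\emptyset$. Consider the equation
$$\mathsf{let}\ x=f\langle\rangle\ \mathsf{in}\ \mathsf{let}\ y=f\langle\rangle\ \mathsf{in}\ \mathsf{return}\,x\;=\;\mathsf{let}\ x=f\langle\rangle\ \mathsf{in}\ \mathsf{let}\ y=f\langle\rangle\ \mathsf{in}\ \mathsf{return}\,y.$$
A tree in $T_\emptyset X$ has at most one leaf labelled by an element of $X$, so the equation holds in every $\Omega$-model. The normal forms of its two sides end in the η-expansions of $x$ and of $y$, so they are not related by $\approx$. By Corollary 7, applied with one hidden binary operation, the equation is not provable. ∎

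**Remark 8.** In the case of effect theories, $\mathcal M$ is sound for all of $\lambda^{\mathcal E}_{\rm eff}$. Thus an equation of $\lambda^{\mathcal E}_{\rm eff}[\mathfrak T]$ that is derivable in the full calculus is already derivable in the fragment.

**Remark 9.** The choice (3) depends on the handler and on the result type, as Kura's definition permits. Simply forwarding the hidden operation would not give a complete model. Forwarding validates $\mathsf{handle}\ f\langle\rangle\ \mathsf{with}\ \emptyset\ \mathsf{to}\ x.\mathsf{return}\,x=f\langle\rangle$ at type $1!\emptyset$, and these two terms have different normal forms.

## 5. Proof of Theorem B

By the reductions in §4.6, equality of values reduces effectively to finitely many equalities of computations. By Lemma 1, each of these reduces to finitely many equalities in atomic contexts.

Derivations are recursively enumerable, so normal forms can be found by searching for derivations. The search terminates by Proposition 3. By Corollary 7, it remains to decide $\approx$. Its definition is a terminating recursion whose only nontrivial step asks whether an equation follows from some $|\theta|$. For $\lambda_{\rm eff}$ and $\lambda^+_{\rm eff}$, this step only compares variables. So equality is decidable under the stated hypotheses.

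Typing is then decidable by recursion on terms. After checking the subterms of a $\mathsf{handle}$ expression, one decides the finitely many equations that say the handler respects $\mathcal E$.

Conversely, let $\tau,\tau'$ be $|\theta|$-terms in $n$ variables. Choose distinct closed patterns $p_1,\dots,p_n$ of a type $1+(1+\cdots)$. By Corollary 7 and the definition of $\approx$, the theory $|\theta|$ proves $\tau=\tau'$ if and only if
$$\tau(\mathsf{return}\,p_1,\dots,\mathsf{return}\,p_n)\equiv\tau'(\mathsf{return}\,p_1,\dots,\mathsf{return}\,p_n).$$
So a decision procedure for the calculus decides each $|\theta|$. ∎

## 6. Proof of Theorem C

**(1)** Let $\mathsf{tick}:1\rightharpoonup1$ and $\mathsf{Nat}=1\to1!\{\mathsf{tick}\}$. In the free model, $T_\emptyset$ is the identity monad, and $[\![\mathsf{Nat}]\!]\cong\mathbb N$ by counting ticks. Zero and the successor of $n$ are the values
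$$\underline0=\lambda z.\,\mathsf{return}\langle\rangle,\qquad\lambda z.\,\mathsf{let}\ y=\mathsf{tick}\langle\rangle\ \mathsf{in}\ n\langle\rangle.$$
For $n:\mathsf{Nat}$, $g:A\to A!\emptyset$ and $d:A$, the computation
$$\mathsf{handle}\ n\langle\rangle\ \mathsf{with}\ \{\mathsf{tick}(x,k)\mapsto\mathsf{let}\ z=k\langle\rangle\ \mathsf{in}\ g\,z\}\ \mathsf{to}\ y.\,\mathsf{return}\,d$$
has type $A!\emptyset$ and denotes $g^n(d)$.

Iteration on pairs gives primitive recursion, and $\mathsf{let}$ gives composition. Hence, from a definition of any primitive recursive function, we can effectively construct a computation that denotes it.

Given a Turing machine, construct $n:\mathsf{Nat}\vdash P:\mathsf{Nat}!\emptyset$ denoting $1$ if the machine halts within $n$ steps and $0$ otherwise. The equation $P=\mathsf{return}\,\underline0$ is valid exactly when the machine never halts. This proves $\Pi^0_1$-hardness.

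**(2)** Suppose that a model on finite sets distinguishes two computations. Then some $T_{\theta'}X$ has at least two elements. Any two elements of a finite set $Y$ are separated by a map $Y\to T_{\theta'}X$, and every such map factors through $\eta_Y$. So $\eta_Y$ is injective, and the sets $K=T_{\theta'}Y$ are arbitrarily large.

Let $t_i\in T_{\{\mathsf{tick}\}}1$ be the denotation of $i$ successive ticks. This set is finite, so $t_i=t_j$ for some $i<j$. Choose $K$ with more than $j$ elements, a cyclic permutation $g$ of $K$, and a point $z:1\to K$. Define $h_{\mathsf{tick}}(\langle\rangle,k)=g(k\langle\rangle)$. By induction on $n$, the three model laws give
$$\mathbf{handle}\big(h,(T_{\{\mathsf{tick}\}}z)(t_n)\big)=g^n(z).$$
Hence $g^i(z)=g^j(z)$, a contradiction.

**(3)** Let $\theta$ have no operations and the single axiom
$$x:b,\ y:b\vdash\mathsf{return}\,x\sim\mathsf{return}\,y.$$
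Consider any model on Set.

If $[\![b]\!]$ has at most one element, the model validates $x:b,\,y:b\vdash\mathsf{return}\,x=\mathsf{return}\,y:b!\emptyset$. This equation fails in the free model with a two-element $[\![b]\!]$.

If $[\![b]\!]$ has at least two elements, the axiom makes the unit of $T_\theta$ identify two distinct elements. By naturality, every component of the unit is constant. So the model validates
$$\vdash\mathsf{return}\,\iota_1\langle\rangle=\mathsf{return}\,\iota_2\langle\rangle:(1+1)!\theta.$$
This equation fails in the free model with a one-element $[\![b]\!]$, where $T_\theta$ is the identity monad.

In both cases, soundness shows that the model validates an unprovable equation. ∎

## 7. Proof of Theorem D

### 7.1 The translation

The target is System F with binary products and a unit type, modulo all β- and η-laws. Base types, if present, become distinct free type variables. Kura's translation [10, §5.2] is homomorphic on value types, values and applications. The other clauses are
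$$\begin{aligned}
(A!\Sigma)^*&=\forall\beta.(A^*\to\beta)\to\mathcal H_\Sigma[\beta]\to\beta,\\
\mathcal H_\Sigma[\beta]&=\textstyle\prod_{\mathsf{op}\in\Sigma}\big(A_{\mathsf{op}}^*\times(B_{\mathsf{op}}^*\to\beta)\to\beta\big),\\
(\mathsf{return}\,V)^*&=\Lambda\beta.\lambda k.\lambda h.\,k\,V^*,\\
\mathsf{op}(V)^*&=\Lambda\beta.\lambda k.\lambda h.\,(\pi_{\mathsf{op}}h)\langle V^*,k\rangle,\\
(\mathsf{let}\ x=M\ \mathsf{in}\ N)^*&=\Lambda\beta.\lambda k.\lambda h.\,M^*\,\beta\,(\lambda x.N^*\beta\,k\,h)\,h,\\
(\mathsf{handle}\ M\ \mathsf{with}\ H\ \mathsf{to}\ x.N)^*&=M^*\,C^*\,(\lambda x.N^*)\,H^*\qquad(N:C).
\end{aligned}$$
Here $H^*$ is the tuple of translated clauses, indexed by operation names. Kura proves that $e\equiv e'$ implies $e^*=_{\beta\eta}e'^*$.

The indexed products must be encoded by binary ones. For $I=\{i_1<\dots<i_n\}$ we take
$$\textstyle\prod_{i\in I}X_i=U_I\times\big(X_{i_1}\times(\cdots\times(X_{i_n}\times1))\big),$$
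where $I\mapsto U_I$ is an injection of the index sets into the types $1,\ 1\times1,\ 1\times(1\times1),\dots$. Each $U_I$ is terminal, so this is just one choice of products in Kura's CPS model. With this choice, $A\mapsto A^*$ and $C\mapsto C^*$ are injective, by induction on types.

A target term is a *long normal form* in the following cases:

- at an arrow, universal, product or unit type, it is the corresponding introduction form applied to long normal forms;
- at a type variable, it is a *spine*: a variable followed by projections, type applications and applications to long normal forms.

We use the following consequence of the confluence theorem of Di Cosmo and Kesner [4]: *βη-equal long normal forms are α-equivalent.*

### 7.2 Reflection of equality

Without sums, each type has exactly one pattern. Substituting patterns for the variables of a context is invertible up to $\equiv$, by substituting projections. It also commutes with the translation. So we may assume that the context is atomic and, by Proposition 3, that $e,e'$ are normal.

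For a target term $P$, let $\lambda p.P$ mean $\lambda z.P'$, where $P'$ replaces each variable of $p$ by the corresponding iterated projection of $z$. Let $h^\eta$ be the long normal form of the variable $h$. Define
$$x^\circ=x,\quad\langle v_i\rangle_i^\circ=\langle v_i^\circ\rangle_i,\quad(\lambda(p.m))^\circ=\lambda p.m^\circ,\quad m^\circ=\Lambda\beta.\lambda k.\lambda h.\,\|m\|,$$
where $\beta,k,h$ are fresh, handler tuples are indexed by operation names, and
$$\begin{aligned}
\|\mathsf{return}\,v\|&=k\,v^\circ,\\
\|\mathsf{let}\ \mathsf{op}(v)\ \mathsf{in}\ p.m\|&=(\pi_{\mathsf{op}}h)\langle v^\circ,\lambda p.\|m\|\rangle,\\
\|\mathsf{let}\ r\ \mathsf{in}\ p.m\|&=r^\dagger\,\beta\,(\lambda p.\|m\|)\,h^\eta,\\
(f\,v)^\dagger&=f\,v^\circ,\\
(\mathsf{handle}\ r\ \mathsf{with}\ v\ \mathsf{to}\ p.m)^\dagger&=r^\dagger\,C^*\,(\lambda p.m^\circ)\,v^\circ\qquad(m:C).
\end{aligned}$$

A simultaneous induction, unfolding the translation, gives
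$$v^*=_{\beta\eta}v^\circ,\qquad r^*=_{\beta\eta}r^\dagger,\qquad m^*\beta\,k\,h=_{\beta\eta}\|m\|,\qquad m^*=_{\beta\eta}m^\circ.$$
The last equation follows from the third by η. The same induction shows that $r^\dagger$ and $\|m\|$ are spines and that $v^\circ$ and $m^\circ$ are long normal forms. Replacing pattern variables by iterated projections preserves these properties.

It remains to show that, given the context and the type, a normal form $n$ can be recovered from $n^\circ$. We argue by induction on $n$.

Atomic source types translate to non-product types. Hence a variable $z$ introduced by $\lambda p$, together with the maximal sequence of projections applied to it, identifies one variable of $p$. Values are then recovered componentwise.

For computations, the head of $\|m\|$ is $k$, $h$ or a source variable, and this identifies the production.

- If the head is $k$, its argument determines $v$.
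- If the head is $h$, the projection identifies $\mathsf{op}$. The argument then determines $v$ and the continuation.
- If the head is a source variable $f$, the spine consists of $f\,v^\circ$ followed by one or more triples of arguments. The last triple is $\beta,\ \lambda p.\|m'\|,\ h^\eta$. Each earlier triple comes from one $\mathsf{handle}$. Its type argument $C^*$ determines $C$, by injectivity. Starting from the type of $f$, we therefore know the source types of all components, and the induction hypothesis recovers them.

If $e^*=_{\beta\eta}e'^*$, then $e^\circ$ and $e'^\circ$ are βη-equal long normal forms, so they are α-equivalent. Hence $e$ and $e'$ are the same normal form, and $e\equiv e'$.

### 7.3 Operation names are needed

For $f:1\to1!\emptyset$ and an operation $\mathsf{op}:1\rightharpoonup1$, define a computation of type $1!\emptyset$ by
$$M_{\mathsf{op}}=\mathsf{handle}\ \big(\mathsf{handle}\ f\langle\rangle\ \mathsf{with}\ \emptyset\ \mathsf{to}\ x.\mathsf{op}(x)\big)\ \mathsf{with}\ \{\mathsf{op}(x,k)\mapsto k\,x\}\ \mathsf{to}\ y.\mathsf{return}\,y.$$
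If the encoding of a product depends only on its list of factors, then $M_{\mathsf{op}}^*$ does not depend on the name $\mathsf{op}$. But the normal form of $M_{\mathsf{op}}$ contains that name. By Corollary 7, $M_{\mathsf{op}}\not\equiv M_{\mathsf{op}'}$ for distinct names. ∎
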